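\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Convergence of Commuting Polynomial Averages]{A Short Proof of Convergence of Polynomial Ergodic Averages for Commuting Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_1,\ldots,T_l$ be commuting invertible measure preserving transformations of a probability space. We give a short, self-contained proof that the averages
$\frac{1}{|\Phi_N|}\sum_{u\in\Phi_N}\prod_{i=1}^r T_1^{p_{i1}(u)}\cdots T_l^{p_{il}(u)}f_i$
converge in $L^2$, for arbitrary integer polynomials, bounded functions and F\o lner sequences in $\bbZ^d$. This is due to Johnson under an ergodicity hypothesis, and to Walsh in general. We show by PET-induction that all invariant means agree on a polynomial correlation sequence. The analytic part of the inductive step is the computation of one inner product.
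\end{abstract}

\maketitle

\section{Introduction}

The polynomial Szemer\'edi theorem, obtained by Bergelson and Leibman in 1996, rests on the following extension of Furstenberg's recurrence theorem \cite{Fu}. Here and below, $T_1,\ldots,T_l$ are commuting invertible measure preserving transformations of a probability space $(X,\mathcal B,\mu)$, and $T^a=T_1^{a_1}\cdots T_l^{a_l}$ for $a\in\bbZ^l$.

\begin{theorem}[\cite{BL}]
If $p_1,\ldots,p_r\colon\bbZ\to\bbZ^l$ are polynomials vanishing at $0$, and $\mu(A)>0$, then
$$\liminf_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\mu\big(T^{-p_1(n)}A\cap\cdots\cap T^{-p_r(n)}A\big)>0.$$
\end{theorem}

Convergence of such averages took longer to settle. For powers of one transformation, it is due to Host and Kra \cite{HK1,HK2} and Leibman \cite{Le}. For several transformations and linear iterates, it was proved by Frantzikinakis and Kra \cite{FrK} under ergodicity assumptions, and by Tao \cite{Ta1} without them. Johnson \cite{Jo} treated arbitrary polynomials under the following hypothesis.

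\begin{definition}
The tuple $(T_1,\ldots,T_l)$ is a {\bf totally ergodic generating set} if $T^a$ is ergodic for every nonzero $a\in\bbZ^l$.
\end{definition}

Our argument has no use for this hypothesis, so we prove Johnson's main theorem \cite[Theorem 1.3]{Jo} in the following stronger form.

\begin{theorem}\label{main}
Let $T_1,\ldots,T_l$ be any commuting invertible measure preserving transformations of $(X,\mathcal B,\mu)$. Given polynomials $p_{ij}\colon\bbZ^d\to\bbZ$ $(1\le i\le r$, $1\le j\le l)$, functions $f_1,\ldots,f_r\in L^\infty(\mu)$ and a F\o lner sequence $\{\Phi_N\}$ in $\bbZ^d$, the averages
\begin{equation}\label{avg}
\frac{1}{|\Phi_N|}\sum_{u\in\Phi_N}\prod_{i=1}^r f_i\big(T_1^{p_{i1}(u)}\cdots T_l^{p_{il}(u)}x\big)
\end{equation}
have a limit in $L^2(\mu)$, and the limit is the same for all F\o lner sequences.
\end{theorem}

In this generality the theorem is due to Walsh \cite[Theorems 1.1 and 5.1]{Wa}, who proved it for nilpotent groups of transformations. Zorin-Kranich \cite{ZK} extended it to averages over amenable groups. Our contribution is the proof.

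Johnson's proof depends on the Host--Kra structure theorem and on convergence in nilsystems. The simplest proofs previously known to us are Walsh's and its reworkings by Tao \cite{Ta2} and Austin \cite{Au}, which avoid nilsystems. Even for commuting transformations, each of them has two substantial analytic steps. First, one function is decomposed into a part that contributes negligibly and a part approximated by special functions of lower complexity. Second, the inductive hypothesis is applied to many shifted averages at once. For this, Walsh uses uniform metastability bounds, Tao uses nonstandard analysis, and Austin uses couplings and an extension theorem for group actions.

We apply the induction to scalar correlation sequences instead, and recover norm convergence by doubling the number of variables. The first step is then replaced by Lemma \ref{vdc}, an exact computation with two invariant means that involves no decomposition or approximation. The second step reduces to the remark that an iterated mean is a mean. Beyond the existence of a nonprincipal ultrafilter, we use only elementary Hilbert space theory. The argument does not describe the limit, and we treat only commuting transformations.

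Several ingredients are borrowed. The induction on weights is Bergelson's PET-induction \cite{Be,BL}, and almost convergence is due to Lorentz \cite{Lo}. Testing an average against an average of the same kind is central to \cite{Wa}. Combining all shifts into a single object of lower complexity is done in \cite{Ta2,Au}, and these are the closest precursors of our proof. Lemma \ref{vdc} resembles the van der Corput lemma for idempotent ultrafilters (see \cite{Sc}), which tests for a weak limit being zero. Liu \cite[Lemma 3.1]{Li} has recently given a different criterion for passing from differenced averages to the original ones, based on Tao's approach and an energy decrement. We have not found Lemma \ref{vdc}, or this route to Theorem \ref{main}, in the literature.

\section{Preliminaries}

By multilinearity, we may take all functions to be real valued. We write $T^af=f\circ T^a$. A polynomial with values in $\bbZ^l$ is an $l$-tuple of integer valued polynomials.

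\subsection{Means and F\o lner sequences}

A {\bf mean} on a set $S$ is a linear functional $\Lambda$ on the bounded real functions on $S$ such that $\inf a\le\Lambda(a)\le\sup a$ for all $a$. We write $\Lambda_t\,a(t)$ for $\Lambda(a)$ to display the variable. If $M$ is a mean on $S'$ and $\Lambda$ is a mean on $S$, then
\begin{equation}\label{iter}
a\longmapsto M_h\big(\Lambda_t\,a(h,t)\big)
\end{equation}
is a mean on $S'\times S$, directly from the definition. The order of the two means matters, and we never change it.

A mean $M$ on $\bbZ^d$ is {\bf invariant} if $M_h\,a(u+h)=M_h\,a(h)$ for all bounded $a$ and all $u\in\bbZ^d$. A sequence $\{\Phi_N\}$ of nonempty finite subsets of $\bbZ^d$ is a {\bf F\o lner sequence} if $|(\Phi_N+u)\triangle\Phi_N|/|\Phi_N|\to0$ for all $u\in\bbZ^d$. Subsequences of F\o lner sequences are F\o lner. If $\{\Phi_N\}$ and $\{\Psi_N\}$ are F\o lner in $\bbZ^d$, then $\{\Phi_N\times\Psi_N\}$ is F\o lner in $\bbZ^{2d}$.

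\begin{definition}
A bounded function $c\colon\bbZ^d\to\mathbb R$ is {\bf almost convergent} if all invariant means take the same value on $c$.
\end{definition}

\begin{lemma}\label{folner}
If $c$ is almost convergent, then there is a number $L$ such that $\frac1{|\Phi_N|}\sum_{u\in\Phi_N}c(u)\to L$ for every F\o lner sequence $\{\Phi_N\}$.
\end{lemma}

\begin{proof}
The averages are bounded, so it is enough to show that each of their limit points equals $M(c)$ for some invariant mean $M$. Pass to a subsequence along which the averages converge to the given limit point. Take a nonprincipal ultrafilter $\omega$ on $\mathbb N$ and set
$$M(a)=\lim_{N\to\omega}\frac1{|\Phi_N|}\sum_{u\in\Phi_N}a(u).$$
This is a mean, it is invariant by the F\o lner property, and $M(c)$ is the given limit point.
\end{proof}

\subsection{A van der Corput lemma for means}

\begin{lemma}\label{vdc}
Let $F$ be a bounded map from $\bbZ^d$ to a real Hilbert space $\cH$. Suppose that for every invariant mean $M$ on $\bbZ^d$, the function
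$$c_M(u)=M_h\langle F(u+h),F(u)\rangle$$
is almost convergent. Then $u\mapsto\langle F(u),g\rangle$ is almost convergent for every $g\in\cH$.
\end{lemma}

\begin{proof}
For each invariant mean $M$, the Riesz representation theorem gives $v_M\in\cH$ such that
\begin{equation}\label{riesz}
M_h\langle F(h),g\rangle=\langle v_M,g\rangle\qquad\text{for all }g\in\cH.
\end{equation}
We must show that $v_M$ does not depend on $M$. For fixed $u$, the invariance of $M$ and \eqref{riesz} with $g=F(u)$ give
$$c_M(u)=M_h\langle F(h),F(u)\rangle=\langle v_M,F(u)\rangle.$$
Let $M'$ be another invariant mean. Using \eqref{riesz} with $g=v_M$, once for $M'$ and once for $M$, we obtain
$$\langle v_M,v_{M'}\rangle=M'(c_M)=M(c_M)=\|v_M\|^2,$$
where the middle equality is the hypothesis. By symmetry, we also have $\langle v_M,v_{M'}\rangle=\|v_{M'}\|^2$. Hence $\|v_M-v_{M'}\|^2=0$.
\end{proof}

\subsection{Reduction to correlation sequences}

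Each use of Lemma \ref{vdc} introduces a mean over a new variable $h$. We therefore allow our polynomials to depend on a parameter $t\in\bbZ^k$, which is averaged by an arbitrary mean. When $k=0$ there is no parameter.

\begin{proposition}\label{corr}
Let $d\ge1$ and $k\ge0$, and let $\Lambda$ be any mean on $\bbZ^k$. For all polynomials $p_1,\ldots,p_r\colon\bbZ^d\times\bbZ^k\to\bbZ^l$ and all $f_1,\ldots,f_r\in L^\infty(\mu)$, the function
\begin{equation}\label{c}
c(u)=\Lambda_t\int_X\prod_{i=1}^r T^{p_i(u,t)}f_i\,d\mu
\end{equation}
is almost convergent on $\bbZ^d$.
\end{proposition}

We prove this in Section \ref{ind}, after deducing the main theorem from it.

\begin{proof}[Proof of Theorem \ref{main}]
Put $p_i=(p_{i1},\ldots,p_{il})$, and denote the average \eqref{avg} by $A(\Phi_N)$. Proposition \ref{corr}, with $2d$ variables, $2r$ functions and $k=0$, shows that
$$c(u,u')=\int_X\prod_{i=1}^rT^{p_i(u)}f_i\cdot\prod_{i=1}^rT^{p_i(u')}f_i\,d\mu$$
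is almost convergent on $\bbZ^{2d}$. Let $L$ be the number given by Lemma \ref{folner}.

For any two F\o lner sequences $\{\Phi_N\}$ and $\{\Psi_N\}$ in $\bbZ^d$, the inner product $\langle A(\Phi_N),A(\Psi_N)\rangle$ is the average of $c$ over $\Phi_N\times\Psi_N$, and so it tends to $L$. This also applies when the two sequences coincide. Thus
\begin{equation}\label{cauchy}
\|A(\Phi_N)-A(\Psi_N)\|_{L^2(\mu)}^2\longrightarrow L-2L+L=0.
\end{equation}
Applying \eqref{cauchy} to any two subsequences of one F\o lner sequence shows that the averages \eqref{avg} form a Cauchy sequence. By \eqref{cauchy} again, the limit does not depend on the F\o lner sequence.
\end{proof}

\section{The inductive argument}\label{ind}

\subsection{Polynomial families}

The {\bf degree} of a polynomial $p(u,t)$ with values in $\bbZ^l$ always means its total degree in $u$ alone. Polynomials that do not involve $u$, including $0$, have degree $0$. If $\deg p=e\ge1$, the {\bf leading form} $\hat p$ is the sum of the terms of $p$ of degree exactly $e$ in $u$. It is a nonzero vector valued polynomial in $(u,t)$, and leading forms are compared as polynomials in all of these variables.

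Fix $d,D\ge1$. A {\bf family} is a finite list $P=(p_1,\ldots,p_r)$ of polynomials $\bbZ^d\times\bbZ^k\to\bbZ^l$ of degree at most $D$, for some $k\ge0$. Repetitions are allowed. Its {\bf weight} is $w(P)=(w_1,\ldots,w_D)$, where $w_e$ is the number of distinct leading forms among the members of degree $e$. We write $w'<w$ if $w'_e<w_e$ at the largest index $e$ where they differ. This well orders the weights.

Suppose that $w(P)\ne0$. Relabel so that $p_1,\ldots,p_s$ are the members of positive degree and $p_1$ has the least degree among them. The {\bf derived family} $P'$ consists of the $2s$ polynomials
\begin{equation}\label{derived}
p_i(u+h,t)-p_1(u,t),\qquad p_i(u,t)-p_1(u,t)\qquad(1\le i\le s),
\end{equation}
in the variable $u$, with parameter $(h,t)\in\bbZ^{d+k}$.

\subsection{Reduction of weight}

\begin{lemma}\label{weight}
If $w(P)\neq0$, then $w(P')<w(P)$.
\end{lemma}

\begin{proof}
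Let $e=\deg p_1$, and let $1\le i\le s$. The polynomials $p_i(u+h,t)$ and $p_i(u,t)$ have the same degree and the same leading form. So for the two polynomials in \eqref{derived} there are three possibilities.
\begin{itemize}
\item If $\deg p_i>e$, both have degree $\deg p_i$ and leading form $\hat p_i$.
\item If $\deg p_i=e$ and $\hat p_i\ne\hat p_1$, both have degree $e$ and leading form $\hat p_i-\hat p_1$.
\item If $\hat p_i=\hat p_1$, both have degree less than $e$.
\end{itemize}
Thus the leading forms of degree greater than $e$ are unchanged. In degree $e$, the form $\hat p_1$ is lost and the others are translated by $-\hat p_1$. Hence $w_j(P')=w_j(P)$ for $j>e$, and $w_e(P')=w_e(P)-1$.
\end{proof}

\begin{example}
Let $d=1$ and $l=D=2$. The family $P=\big((u,0),(0,u^2)\big)$ has weight $(1,1)$. Its derived family consists of
$$(h,0),\qquad(0,0),\qquad\big(-u,(u+h)^2\big),\qquad(-u,u^2),$$
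and has weight $(0,1)$. The subsequent weights are $(3,0)$, $(2,0)$, $(1,0)$ and $(0,0)$. Since $h$ is a variable, no exceptional values of $h$ have to be excluded.
\end{example}

\subsection{PET-induction}

\begin{proof}[Proof of Proposition \ref{corr}]
Fix $d$ and a bound $D$ on the degrees. We induct on the weight of $P=(p_1,\ldots,p_r)$, proving the statement simultaneously for all $k$, $\Lambda$, $r$ and $f_1,\ldots,f_r$. If $w(P)=0$, then no $p_i$ involves $u$, so $c$ is constant. Suppose that $w(P)\ne0$, and relabel the pairs $(p_i,f_i)$ as in the definition of $P'$.

On the space of bounded maps $\bbZ^k\to L^2(\mu)$, the formula
$$\langle\phi,\psi\rangle=\Lambda_t\int_X\phi(t)\,\psi(t)\,d\mu$$
defines a positive semidefinite symmetric bilinear form. Let $\cH$ be the Hilbert space obtained by factoring out the null vectors and completing. Define $F(u)\in\cH$ and $g\in\cH$ by
$$F(u)(t)=\prod_{i=1}^sT^{p_i(u,t)}f_i,\qquad g(t)=\prod_{i=s+1}^rT^{p_i(0,t)}f_i,$$
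where an empty product equals $1$. The map $F$ is bounded because each $f_i$ is bounded. Since $p_{s+1},\ldots,p_r$ do not involve $u$, we have
$$c(u)=\langle F(u),g\rangle.$$

Let $M$ be an invariant mean on $\bbZ^d$. For each fixed $(u,h,t)$, composing the integrand with the measure preserving map $T^{-p_1(u,t)}$ does not change the integral. Therefore
\begin{align*}
c_M(u)&=M_h\langle F(u+h),F(u)\rangle\\
&=M_h\Lambda_t\int_X\prod_{i=1}^s\big(T^{p_i(u+h,t)}f_i\big)\big(T^{p_i(u,t)}f_i\big)\,d\mu\\
&=M_h\Lambda_t\int_X\prod_{i=1}^s\big(T^{p_i(u+h,t)-p_1(u,t)}f_i\big)\big(T^{p_i(u,t)-p_1(u,t)}f_i\big)\,d\mu.
\end{align*}
The last expression has the form \eqref{c}, with the family $P'$, the functions $f_1,\ldots,f_s$ each taken twice, and the mean \eqref{iter} on $\bbZ^{d+k}$. By Lemma \ref{weight} and the inductive hypothesis, $c_M$ is almost convergent. This holds for every invariant mean $M$, so Lemma \ref{vdc} shows that $c$ is almost convergent.
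\end{proof}

\begin{thebibliography}{HK2}

\bibitem[Au]{Au} T. Austin, \emph{A proof of Walsh's convergence theorem using couplings}, arXiv:1310.3219.

\bibitem[Be]{Be} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems {\bf 7} (1987), 337--349.

\bibitem[BL]{BL} V. Bergelson and A. Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. {\bf 9} (1996), 725--753.

\bibitem[FrK]{FrK} N. Frantzikinakis and B. Kra, \emph{Convergence of multiple ergodic averages for some commuting transformations}, Ergodic Theory Dynam. Systems {\bf 25} (2005), 799--809.

\bibitem[Fu]{Fu} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. {\bf 31} (1977), 204--256.

\bibitem[HK1]{HK1} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. {\bf 161} (2005), 397--488.

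\bibitem[HK2]{HK2} B. Host and B. Kra, \emph{Convergence of polynomial ergodic averages}, Israel J. Math. {\bf 149} (2005), 1--19.

\bibitem[Jo]{Jo} M. C. R. Johnson, \emph{Convergence of polynomial ergodic averages of several variables for some commuting transformations}, Illinois J. Math. {\bf 53} (2009), 865--882.

\bibitem[Le]{Le} A. Leibman, \emph{Convergence of multiple ergodic averages along polynomials of several variables}, Israel J. Math. {\bf 146} (2005), 303--315.

\bibitem[Li]{Li} Z. Liu, \emph{Norm convergence of generalized polynomial ergodic averages}, arXiv:2612.02228.

\bibitem[Lo]{Lo} G. G. Lorentz, \emph{A contribution to the theory of divergent sequences}, Acta Math. {\bf 80} (1948), 167--190.

\bibitem[Sc]{Sc} C. Schnell, \emph{Idempotent ultrafilters and polynomial recurrence}, arXiv preprint, 2007.

\bibitem[Ta1]{Ta1} T. Tao, \emph{Norm convergence of multiple ergodic averages for commuting transformations}, Ergodic Theory Dynam. Systems {\bf 28} (2008), 657--688.

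\bibitem[Ta2]{Ta2} T. Tao, \emph{Walsh's ergodic theorem, metastability, and external Cauchy convergence}, blog post, What's new, 2012.

\bibitem[Wa]{Wa} M. N. Walsh, \emph{Norm convergence of nilpotent ergodic averages}, Ann. of Math. {\bf 175} (2012), 1667--1688.

\bibitem[ZK]{ZK} P. Zorin-Kranich, \emph{Norm convergence of multiple ergodic averages on amenable groups}, J. Anal. Math. {\bf 130} (2016), 219--241.

\end{thebibliography}

\end{document}
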